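# ADDITION FORMULAS ON QUANTUM TORI AND ABEL'S THEOREM FOR LOCAL SYSTEMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Theta functions and the $q$-exponential satisfy difference equations of the first order, and they have explicit addition formulas. We prove an addition formula for the solutions of a linear $q$-difference or differential equation of arbitrary order. A product of any number of Taylor coefficients is expressed linearly through products of a fixed number of them. The coefficients of this expression are explicit finite hypergeometric sums, independent of the accessory parameters. This gives multiplication kernels, in the sense of Kontsevich and Odesskii, in arbitrary rank. The proof combines a Bezout determinant with a quantum matrix whose twist is nilpotent. As a consequence we obtain an analogue of Abel's theorem for every irreducible local system on a complex algebraic curve, with coefficients of any characteristic.

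## 0. Introduction and summary

**0.1. Equations on a quantum torus.** In [Ma1], Manin characterizes theta functions by two-term equations in the Heisenberg group of a torus, and studies their addition law by means of Mumford's morphism. He also introduces equations with more terms ([Ma1], (0.15)), points out the remarkable identities for the $q$-exponential, and asks for a development of this theory of special functions. We treat the general equation in one variable.

Let $K$ be an algebraically closed field of characteristic zero. We consider two cases simultaneously.

(M) $q\in K^*$ is not a root of unity, $\vartheta f(t)=f(qt)$, and $x^{[m]}:=q^mx$. The operators $t,\vartheta$ generate the ring of a two-dimensional quantum torus.

(A) $q=1$, $\vartheta=t\,d/dt$, and $x^{[m]}:=x+m$.

For $n,k\ge1$, our equation is
$$\sum_{i=0}^n t^iP_i(\vartheta)\,f=0,\qquad P_0(x)=\prod_{s=1}^k(x-\theta_s),\qquad P_i(x)=\sum_{e=0}^k h_{ie}x^e\quad(i\ge1). \tag{0.1}$$
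We assume that the exponents at zero are non-resonant:
$$\theta_s^{[m]}\ne\theta_{s'}\quad\text{for } m\in\mathbf Z,\ \text{unless } s=s' \text{ and } m=0. \tag{0.2}$$
Nothing is assumed about the other singular points, which may be irregular. Multiple exponents are discussed in 3.4.

The local solution with exponent $\theta_s$ is an eigenfunction of $\vartheta$ multiplied by the series $f_s(t)=\sum_{m\ge0}a_s(m)t^m$, where
$$a_s(0)=1,\qquad \sum_{i=0}^nP_i(\theta_s^{[m-i]})\,a_s(m-i)=0, \tag{0.3}$$
and $a_s(m)=0$ for $m<0$.

Put $N=nk$. We call the $N$ coefficients $h_{ie}$ with $e<k$ *the free parameters*. They include all accessory parameters. The $a_s(m)$ are polynomials in the $h_{ie}$, and in general no hypergeometric formula for them is available.

**0.2. Multiplication kernels.** Kontsevich [Ko] found that products of solutions of a second order equation with four singular points can be linearized by an explicit kernel which does not involve the accessory parameter. He related this to Hecke operators. Golyshev, Mellit, Rubtsov and van Straten [GMRS] interpreted such formulas as non-abelian Abel theorems.

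Kontsevich and Odesskii [KO] developed a general theory and posed the problem of finding kernels explicitly. Most of their examples concern $GL_2$. For $GL_k$ they give a hypothetical description of a $D$-module, and they indicate that difference equations should behave similarly. Higher Bessel equations were treated in [GRS]. I know of no published explicit formula for equations of arbitrary order.

**0.3. The addition formula.** Put $(\gamma)_\lambda=\prod_{l=0}^{\lambda-1}(1-q^l\gamma)$ in case (M), and $(\gamma)_\lambda=\prod_{l=0}^{\lambda-1}(\gamma+l)$ in case (A).

A *hypergeometric term* in several integer variables is a polynomial multiplied by factors $\gamma^\lambda$, $(\gamma)_\lambda^{\pm1}$ and $q^Q$. Here the $\gamma$ are constants, the $\lambda$ are affine forms, and $Q$ is a quadratic polynomial.

A *hypergeometric sum* is obtained by summing such a term over some of its variables, subject to finitely many linear inequalities which leave a finite range. We also allow finite linear combinations of such sums. In particular, the number of summation indices does not depend on the values of the remaining variables.

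**0.3.1. Theorem.** *(a) For any $r\ge1$ and any $s_1,\dots,s_r$ we have*
$$a_{s_1}(m_1)\cdots a_{s_r}(m_r)=\sum_{\mathbf j}C(\mathbf m;\mathbf j)\prod_{s=1}^k\prod_{\alpha=1}^n a_s(j_{s\alpha}), \tag{0.4}$$
*where $j_{s\alpha}\ge0$ and $\sum j_{s\alpha}\le\sum m_i$. The function $C(\mathbf m;\mathbf j)$ is a hypergeometric sum which does not depend on the free parameters.*

*(b) The products on the right of (0.4) with $j_{s1}\ge\dots\ge j_{sn}$ for all $s$ form a basis of the polynomial ring $K[h_{ie}]$ over $K[h_{1k},\dots,h_{nk}]$.*

The formula for $C$ is written out in 3.1–3.3. If $\mathcal K(t,z)=\sum C(\mathbf m;\mathbf j)\,t^{\mathbf m}z^{-\mathbf j}$, then (0.4) reads
$$f_{s_1}(t_1)\cdots f_{s_r}(t_r)=\text{the constant term in } z \text{ of }\ \mathcal K(t,z)\prod_{s,\alpha}f_s(z_{s\alpha}).$$
The number of factors on the right is $N$, however large $r$ may be. By (b), the symmetrized coefficients $C$ are the structure constants of a commutative associative algebra.

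**0.4. Local systems.** In case (A) the kernel is an integral of Euler type. This has the following topological consequence.

**0.4.1. Theorem.** *Let $X$ be a smooth connected complex algebraic curve. Let $\mathcal V$ be an irreducible local system on $X$, of finite rank over an algebraically closed field of arbitrary characteristic. There is a number $N$ with the following property.*

*For every $r$ there exist a dense Zariski open subset $U\subset X^r$, a smooth variety $Y$, morphisms $\pi:Y\to U$ and $\varphi_1,\dots,\varphi_N:Y\to X$, and an integer $p$, such that $\mathcal V^{\boxtimes r}|_U$ is a subquotient of the local system*
$$R^p\pi_!\,(\varphi_1^*\mathcal V\otimes\dots\otimes\varphi_N^*\mathcal V).$$

For a system of rank one on a compact curve of genus $g$, this is Abel's theorem: a sum of $r$ points is linearly equivalent to a sum of $g$ points and a multiple of a base point. In higher rank, statements of this kind belong to the circle of ideas of the geometric Langlands correspondence [FGV]. Our proof does not use that correspondence, and it places no restriction on ramification or on the characteristic of the coefficients.

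**0.5. The method and its sources.** Fix $d$. In §1 we show that (0.4) in degree $d$ follows from the existence of a suitable linear functional which vanishes on the ideal generated by the $a_s(m)$ with $m>d$. In §2 we represent the free parameters by commuting operators on which this ideal vanishes, and take for the functional a matrix coefficient. In §3 we compute it. Theorem 0.4.1 is deduced in §4.

Most of the tools are known.

- Bezoutians of complete intersections are classical; see [SS].
- Determinants of pairings between solutions occur in the separation of variables; see [Sk], [ER], [CGL], [GLR]. Bases formed by products of transfer matrices appear in [MN], and companion twists in [RV].
- Algebras of transfer matrices were identified with rings of functions on spaces of difference operators in [MTV].
- Our Lax operator is the standard one ([Ji], [KRS]), in the normalization of [BW].
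- The Koszul argument in 2.3 comes from Manin's theory of quantum matrices; see [Ma2], [HL], [CFR].

The new step is to use a finite-dimensional spin chain with nilpotent twist as a cutoff in the degree. This yields an identity for all values of the parameters, and not only for those in the spectrum of the chain.

**0.6. What is not proved.** Radchenko and Wheeler [RW] recently used a finite form of the pentagon identity to prove the algebraicity of Stark units over real quadratic fields. My original aim was to extend their theorem to arbitrary equations on a quantum torus with real multiplication, with (0.4) in place of the pentagon. I have not achieved this. An addition formula exhibits a subquotient, as in 0.4.1, whereas a trace formula would require control of the other constituents as well.

I also do not claim that $N$ is minimal, or that associativity holds in the birational sense of [KO].

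## §1. Green functions and the Bezoutian

**1.1. The ring of parameters.** In case (A) put $R_0=K[h_{1k},\dots,h_{nk}]$. In case (M) we assume until 3.3 that all $h_{ik}$ vanish, and put $R_0=K$. In both cases let
$$R=R_0[h_{ie}\mid e<k],\qquad \deg h_{ie}=i .$$

Introduce a symbol $y$ with $yF(x)=F(x^{[1]})y$, and define the $G_m$ by
$$\mathbf P=\sum_{i=0}^nP_i(x)y^i,\qquad \mathbf P^{-1}=\sum_{m\ge0}G_m(x)y^m . \tag{1.1}$$
Put $G_m=0$ for $m<0$. The function $G_m$ is homogeneous of degree $m$ in the $h_{ie}$, and its denominator divides $P_0(x)P_0(x^{[1]})\cdots P_0(x^{[m]})$. By (0.2), it is regular at $\theta_s^{[j]}$ for $j\ge1$.

The identity $\mathbf P^{-1}\mathbf P=1$ says that $\sum_iG_{m-i}(x)P_i(x^{[m-i]})=\delta_{m0}$. Comparing with (0.3), we get
$$a_s(m)=\big(P_0(x)G_m(x)\big)\big|_{x=\theta_s}. \tag{1.2}$$

**1.2. The Bezoutian.** We work in $R\otimes_{R_0}R$, and mark the elements of the second factor by a prime. In the identity
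$$\mathbf P^{-1}-\mathbf P'^{-1}=\mathbf P^{-1}(\mathbf P'-\mathbf P)\mathbf P'^{-1}$$
take the coefficient of $y^{d+\alpha}$, multiply by $P_0(x)$, and put $x=\theta_s$. We obtain
$$a_s(d+\alpha)-a_s'(d+\alpha)=\sum_{i=1}^n\sum_{e=0}^{k-1}B_{\alpha s,\,ie}\,(h'_{ie}-h_{ie}), \tag{1.3}$$
where
$$B_{\alpha s,\,ie}=\sum_{j\ge0}a_s(j)\,(\theta_s^{[j]})^e\,G'_{d+\alpha-j-i}(\theta_s^{[j+i]}).$$

For $1\le\alpha\le n$ and $1\le s\le k$ this is an $N\times N$ matrix. We order its rows and columns lexicographically. Its determinant $\Theta$ is homogeneous of degree $Nd$. Expanding each row, we get
$$\Theta=\sum_{\mathbf j}\Delta'_{\mathbf j}\prod_{s,\alpha}a_s(j_{s\alpha}),\qquad 
\Delta_{\mathbf j}:=\det\Big[(\theta_s^{[j_{s\alpha}]})^e\,G_{d+\alpha-j_{s\alpha}-i}(\theta_s^{[j_{s\alpha}+i]})\Big]_{\alpha s,\,ie}. \tag{1.4}$$

**1.2.1. Proposition.** *Let $\ell:R\to R_0$ be an $R_0$-linear map of degree $-Nd$ which vanishes on the ideal generated by the $a_s(m)$, $m>d$. Then for every homogeneous $\Phi\in R$ of degree $\le d$,*
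$$c_d\,\Phi=\sum_{\mathbf j}\ell(\Phi\Delta_{\mathbf j})\prod_{s,\alpha}a_s(j_{s\alpha}). \tag{1.5}$$
*Here $c_d\in K$ is given by*
$$c_d=(-1)^{Nd}\prod_{s<s'}(\theta_{s'}-\theta_s)^n\cdot
\frac{\ell\Big(\prod_s\prod_{j=1}^dP_n(\theta_s^{[j]})\Big)}{\prod_s\prod_{j=1}^{d+n}P_0(\theta_s^{[j]})}. \tag{1.6}$$

**Proof.** By Cramer's rule, each $(h'_{ie}-h_{ie})\Theta$ lies in the ideal generated by the left hand sides of (1.3). Hence so does $(\Phi'-\Phi)\Theta$.

Apply $\ell$ to the second tensor factor. The result lies in the ideal of $R$ generated by the $a_s(d+\alpha)$, which have degree $>d$. It is homogeneous of degree $\le d$, and therefore vanishes. This proves (1.5) with $c_d=(1\otimes\ell)(\Theta)$.

The element $c_d$ has degree zero. We may therefore compute it after setting all unprimed $h_{ie}$, including the $h_{ik}$, equal to zero. Then $a_s(j)=\delta_{j0}$, and $\Theta$ becomes the $n$-th power of the Vandermonde determinant multiplied by
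$$\prod_s\det\big[G'_{d+\alpha-i}(\theta_s^{[i]})\big]_{\alpha,i}.$$

Consider the upper triangular matrix of size $d+n$ whose $(j,j+i)$ entry is $P_i(x^{[j]})$. Its inverse has $(j,m)$ entry $G_{m-j}(x^{[j]})$. The determinant above is the minor of this inverse in the first $n$ rows and the last $n$ columns. The complementary minor of the original matrix is triangular, with diagonal entries $P_n(x^{[j]})$, $1\le j\le d$. Jacobi's formula gives
$$\det\big[G_{d+\alpha-i}(x^{[i]})\big]=(-1)^{nd}\prod_{j=1}^dP_n(x^{[j]})\Big/\prod_{j=1}^{d+n}P_0(x^{[j]}).$$
This proves (1.6).

## §2. A quantum matrix with nilpotent twist

**2.1. The Lax operator.** In case (M) we use a variable $z$, written formally as $q^u$, and put $[u]=(z-1)/(q-1)$. In case (A) we put $[u]=u$ and $z=1$. In both cases
$$[u]-1=q[u-1],\qquad [u]-z/q=[u-1]. \tag{2.1}$$
Put $\chi_{ij}=1$ if $i>j$, and $\chi_{ij}=0$ otherwise.

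Let $W$ be the space with basis $\eta_0,\dots,\eta_n$. Let $V_d$ be the space of forms of degree $d$ in commuting variables $\xi_0,\dots,\xi_n$. Define
$$\kappa_l\,\xi^I=q^{I_{l+1}+\dots+I_n}\xi^I\quad(-1\le l\le n),\qquad D_l\,\xi^I=[I_l]\,\xi_l^{-1}\kappa_l\,\xi^I\quad(0\le l\le n).$$
These operators satisfy
$$\begin{gathered}\kappa_l\xi_i=q^{\chi_{il}}\xi_i\kappa_l,\qquad D_l\xi_i=q^{1-\chi_{li}}\xi_iD_l+\delta_{li}\kappa_i,\\ D_l\kappa_i=q^{\chi_{li}}\kappa_iD_l,\qquad D_lD_i=qD_iD_l\quad(l>i).\end{gathered} \tag{2.2}$$

The Lax operator on $W\otimes V_d$ is
$$L(u)(\eta_j\otimes v)=\sum_l\eta_l\otimes L_{lj}(u)v,\qquad L_{lj}(u)=\delta_{lj}\kappa_j-\frac{z^{\chi_{lj}}}{[u]}\,\xi_jD_l. \tag{2.3}$$
Treating the $\eta_l$ as commuting variables, put
$$X_j(u)=\sum_l\eta_lL_{lj}(u),\qquad Y_j(u)=[u]X_j(u),\qquad E=\sum_l\eta_lD_l .$$

**2.1.1. Lemma.** *We have*
$$X_j(u)\,\xi_i=q^{\chi_{ij}}\xi_iX_j(u-1)-\frac{z^{\chi_{ij}}}{[u]}\,\xi_jX_i(u-1), \tag{2.4}$$
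$$E\,Y_j(u)=q\,Y_j(u-1)\,E. \tag{2.5}$$

**Proof.** By (2.2), the terms of (2.4) which involve no $D_l$ agree. The coefficient of $-\xi_i\xi_j\eta_lD_l/[u]$ is $z^{\chi_{lj}}q^{1-\chi_{li}}$ on the left. On the right it is
$$\big(q^{\chi_{ij}}(z/q)^{\chi_{lj}}[u]-z^{\chi_{ij}}(z/q)^{\chi_{li}}\big)\big/[u-1].$$
For each position of $l$ relative to $i$ and $j$, these are equal by (2.1).

For (2.5), write $E=E_-+E_+$, where $E_-$ collects the terms with $l\le j$. Then $Y_j(u)=[u]\eta_j\kappa_j-\xi_j(E_-+zE_+)$. From (2.2),
$$E\xi_j=\xi_j(qE_-+E_+)+\eta_j\kappa_j,\qquad E\kappa_j=\kappa_j(E_-+qE_+),\qquad E_+E_-=qE_-E_+ .$$
The last relation gives $(qE_-+E_+)(E_-+zE_+)=q(E_-+zq^{-1}E_+)E$. Substituting these formulas and using (2.1), we get (2.5).

**2.2. Exchange relations.** Let $\mathsf R(u)$ be the operator $L(u)$ for $d=1$, where $V_1$ is identified with $W$. Its composition with the flip of the two factors is $S-1/[u]$, where
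$$S(\eta_j\otimes\eta_i)=\begin{cases}\eta_i\otimes\eta_j,& i\le j,\\ q\,\eta_i\otimes\eta_j+(1-q)\,\eta_j\otimes\eta_i,& i>j.\end{cases}$$
This is the standard solution of the braid relation with $(S-1)(S+q)=0$; see [Ji]. Together with the identity $[u+v]=[u]+[v]+(q-1)[u][v]$, these two relations give, for $d=1$,
$$\mathsf R_{12}(u-v)L_1(u)L_2(v)=L_2(v)L_1(u)\mathsf R_{12}(u-v). \tag{2.6}$$
The subscripts refer to the copies of $W$.

Formula (2.4) says that the multiplication $V_1\otimes V_{d-1}\to V_d$ intertwines the product of the Lax operators $L(u-1)$ on $V_{d-1}$ and $L(u)$ on $V_1$ with the Lax operator $L(u)$ on $V_d$. Products and quotients of solutions of (2.6) are again solutions. Hence (2.6) holds for all $d$.

We regard $\wedge^mW$ as the subspace of antisymmetric tensors, and $S^mW$ as the space of forms in the $\eta_l$. The image of $S-1$ is $\wedge^2W$. Putting $u-v=1$ in (2.6), we see that $L_1(u)L_2(u+1)$ preserves $\wedge^2W\otimes V_d$. Therefore
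$$L_1(u)L_2(u+1)\cdots L_m(u+m-1)$$
induces operators $\wedge^mL(u)$ and $S^mL(u)$. The second of them is
$$S^mL(u):\ \eta_{j_1}\cdots\eta_{j_m}\longmapsto X_{j_1}(u)X_{j_2}(u+1)\cdots X_{j_m}(u+m-1). \tag{2.7}$$

**2.2.1. Lemma.** *(a) The only finite pole of $\wedge^mL(u)$ is at $[u]=0$, and it is at most simple.*

*(b) If $m>d$, then $S^mL(u)$ is regular at $[u]=0$.*

**Proof.** (a) At $u=-1$, the right hand side of (2.4) is symmetric in $i$ and $j$. Thus $X_j(-1)\xi_i=X_i(-1)\xi_j$.

At the point $u=-\nu$, $1\le\nu<m$, only the factor $L_{\nu+1}$ is singular. Its pole is simple, with residue proportional to $(\xi_iD_l)_{l,i}$. The preceding factor is $L_\nu(-1)$. By the symmetry just noted, the product of these two kills tensors which are antisymmetric in the positions $\nu,\nu+1$.

(b) We have $Y_j(0)=-\xi_jE$. Using (2.5), we get by induction
$$Y_{j_1}(0)Y_{j_2}(1)\cdots Y_{j_m}(m-1)=(-1)^mq^{\binom m2}\xi_{j_1}\cdots\xi_{j_m}E^m .$$
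The operator $E^m$ vanishes on $V_d$ when $m>d$.

**2.3. Transfer operators.** Put $V=V_d^{\otimes k}\otimes R_0$. Let $L^{(s)}(x)$ be the Lax operator acting on the $s$-th factor, with $z=x/\theta_s$ in case (M) and $u=x-\theta_s$ in case (A). We call these factors *sites*.

Define the *twist* $g$ by
$$g\eta_j=\eta_{j+1}-h_{j+1,k}\,\eta_0\quad(j<n),\qquad g\eta_n=0 .$$
In case (M) it is the nilpotent shift. The operator $g\otimes g$ commutes with $\mathsf R$. In case (A) this is true of any matrix. In case (M) it is true because $S$ depends only on the order of the indices. Therefore
$$M(x)=g\,L^{(k)}(x)\cdots L^{(1)}(x)$$
satisfies (2.6). Its exterior and symmetric powers are defined as in 2.2, and they are the products of the corresponding powers of its factors. Taking traces over the auxiliary space, put
$$t_i(x)=\operatorname{tr}\wedge^iM(x),\qquad T_m(x)=\operatorname{tr}S^mM(x).$$
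We have $t_i=0$ for $i>n$, because $\det g=0$. Grade $V$ by $\deg\xi_l=l$ together with the grading of $R_0$.

**2.3.1. Proposition.** *There is a unique structure of graded $R$-module on $V$, extending that over $R_0$, in which $P_i(x)$ acts as $(-1)^iP_0(x)t_i(x)$. In this module,*
$$G_m(x)\ \text{acts as}\ \ T_m(x)/P_0(x^{[m]}), \tag{2.8}$$
*and $a_s(m)$ acts as zero for $m>d$.*

**Proof.** *Commutativity.* By (2.6), an ordered product of $ii'$ operators $\mathsf R$ moves
$$M_1(x)\cdots M_i(x^{[i-1]})\quad\text{past}\quad M_{i+1}(x')\cdots M_{i+i'}(x'^{[i'-1]}).$$
This product has scalar entries and is invertible for generic $x,x'$. It preserves antisymmetry in the first $i$ factors by 2.2 for $d=1$. It preserves antisymmetry in the last $i'$ factors by (2.4), since $\wedge^2W$ is the kernel of $V_1\otimes V_1\to V_2$. Taking the trace over $\wedge^iW\otimes\wedge^{i'}W$, we find that $t_i(x)$ and $t_{i'}(x')$ commute.

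*Degree in $x$.* By Lemma 2.2.1(a), $P_0t_i$ is a polynomial. In case (A), $L(\infty)=1$. So this polynomial has degree $\le k$, and its coefficient of $x^k$ is $\operatorname{tr}\wedge^ig=(-1)^ih_{ik}$.

In case (M), $L(u)$ has a finite limit as $z\to\infty$, and $L_{lj}\to0$ for $l<j$. Since $g$ strictly raises indices, $t_i(\infty)=0$. So the degree is $<k$.

*Grading.* Put $\deg\eta_l=l$. Then $L$ preserves the total degree and $g$ raises it by one. Hence $t_i$ has degree $i$. This proves the first assertion.

*Formula (2.8).* The operator $M_1(x)\cdots M_m(x^{[m-1]})$ acts on the Koszul complex with terms $\wedge^iW\otimes S^{m-i}W$, which is exact for $m>0$. Therefore
$$\sum_i(-1)^it_i(x)\,T_{m-i}(x^{[i]})=\delta_{m0}.$$
This means that $\sum T_m(x)y^m$ is inverse to $P_0^{-1}\mathbf P$, which is (2.8).

*Vanishing.* Let $m>d$. At $x=\theta_s$, the factor $S^mL^{(s)}$ is regular by Lemma 2.2.1(b), and the other factors are regular by (0.2). So $T_m$ is regular at $\theta_s$, and $a_s(m)$ acts as zero by (1.2).

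**2.4. The functional.** For $\Phi\in R$ define
$$\ell(\Phi)=\text{the coefficient of }(\xi_n^d)^{\otimes k}\text{ in }\ \Phi\cdot(\xi_0^d)^{\otimes k}. \tag{2.9}$$
By Proposition 2.3.1, it satisfies the assumptions of Proposition 1.2.1. It remains to see that $c_d\ne0$.

**2.4.1. Lemma.** *For this functional,*
$$c_d=(-1)^{Nd}\,q^{\,n\binom{kd}2}\prod_{s<s'}(\theta_{s'}-\theta_s)^n\Big/\prod_{s,\alpha}P_0(\theta_s^{[d+\alpha]}). \tag{2.10}$$

**Proof.** By (1.6), we must show that
$$\ell\Big(\prod_s\prod_{j=1}^dt_n(\theta_s^{[j]})\Big)=(-1)^{Nd}q^{\,n\binom{kd}2}.$$
The left hand side has degree zero, so we may assume that all $h_{ik}$ vanish.

Put $\omega=\eta_1\wedge\dots\wedge\eta_{n-1}$. The map $\wedge^ng$ sends $\eta_0\wedge\omega$ to $(-1)^{n-1}\eta_n\wedge\omega$ and kills the other basis vectors. Hence $(-1)^{n-1}t_n$ is the matrix element of $\wedge^nL^{(k)}\cdots\wedge^nL^{(1)}$ from $\eta_n\wedge\omega$ to $\eta_0\wedge\omega$.

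Apply it to a monomial containing only the variables $\xi_0$ and $\xi_n$. The Lax operator preserves the total number of letters with any given index. So an auxiliary state which has lost one of $\eta_1,\dots,\eta_{n-1}$ cannot regain it at a later site. Only the two states $\eta_0\wedge\omega$ and $\eta_n\wedge\omega$ contribute; call them $0$ and $n$.

To compute the element of $\wedge^nL(u)$ from the state $j$ to the state $l$, take the coefficient of $\eta_l\otimes\eta_1\otimes\dots\otimes\eta_{n-1}$. The last $n-1$ factors act first, and each of them can only act diagonally, by $q^{I_n}$. Thus this element is $L_{lj}(u)\,q^{(n-1)I_n}$. On $\xi_0^{I_0}\xi_n^{I_n}$ we have
$$L_{00}=q^{I_n}\Big(1-\frac{[I_0]}{[u]}\Big),\qquad L_{nn}=1-\frac{[I_n]}{[u]},\qquad L_{0n}=-q^{I_n}\frac{[I_0]}{[u]}\cdot\frac{\xi_n}{\xi_0}.$$

Now apply the commuting operators $t_n(\theta_s^{[j]})$ in the order $s=k,\dots,1$ and, for each $s$, in the order $j=d,\dots,1$. We claim that before the step $(s,j)$ the vector is a multiple of the monomial having $\xi_n^d$ at the sites $>s$, $\xi_0^j\xi_n^{d-j}$ at the site $s$, and $\xi_0^d$ at the sites $<s$.

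Assume this. The sites $>s$ contain no $\xi_0$, so the auxiliary state must be $0$ on leaving the site $s$. There $u=j=I_0$, so $L_{00}=0$, and the state on entering is $n$. The sites $<s$ contain no $\xi_n$, so the state is $n$ at all of them.

Thus exactly one term survives. It replaces one $\xi_0$ by $\xi_n$ at the site $s$, which proves the claim by induction. Its coefficient is $(-1)^nq^{n\nu}$, where $\nu$ is the number of preceding steps. The product over $\nu=0,\dots,kd-1$ is the required value.

## §3. The addition formula

**3.1. The coefficients.** Put $d=m_1+\dots+m_r$ and apply (1.5) to $\Phi=a_{s_1}(m_1)\cdots a_{s_r}(m_r)$. We obtain (0.4) with
$$C(\mathbf m;\mathbf j)=c_d^{-1}\;\ell\big(a_{s_1}(m_1)\cdots a_{s_r}(m_r)\,\Delta_{\mathbf j}\big), \tag{3.1}$$
where $\Delta_{\mathbf j}$, $\ell$ and $c_d$ are given by (1.4), (2.9) and (2.10). This is an element of $R_0$ of degree $d-\sum j_{s\alpha}$. In particular, it vanishes when $\sum j_{s\alpha}>d$.

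Since (1.5) applies to every homogeneous $\Phi$, the products in Theorem 0.3.1(b) span $R$ over $R_0$. Their degrees have the generating series $\prod_{i=1}^n(1-T^i)^{-k}$, which is also that of the monomials in the free parameters. So they form a basis.

**3.2. Explicit form.** Expand the determinant $\Delta_{\mathbf j}$ and use (1.2) and (2.8). Then (3.1) becomes a fixed finite combination of matrix coefficients of products of $r+N$ operators $T_m(x)$. For the factors $a_s(m)$ with $m>0$ one takes the residue at $x=\theta_s$.

Insert the monomial bases of $V$ and of $S^mW$. The exponents in these monomials form a fixed number of indices, subject to linear constraints. The matrix elements of $S^mg$ are given by the binomial theorem. It remains to compute those of $S^mL(u)$.

*Case (A).* Here $Y_j(u)=u\eta_j-\xi_jE$. For a multi-index $b$ with $|b|=m$, induction with the help of (2.5) shows that the product of the $Y$'s corresponding to $\eta^b$ in (2.7) is
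$$\sum_c(-1)^{|c|}\binom bc(u)_{m-|c|}\,\eta^{b-c}\xi^cE^{|c|}.$$
Hence $S^mL(u)$ maps $\eta^b\otimes\xi^I$ to
$$\sum_{|c|=|c'|=\mu}(-1)^\mu\binom bc\binom I{c'}\frac{\mu!}{(u+m-\mu)_\mu}\;\eta^{b-c+c'}\otimes\xi^{I+c-c'}. \tag{3.2}$$
Binomial coefficients of multi-indices are products over the components.

*Case (M).* Let $yz=qzy$. We extend the $\xi$-polynomials to Laurent polynomials. Then
$$(q-1)\,Y_j(u)\,y=\sum_{l=0}^n\ \sum_{e\in\{l-1,\,l\}}w_{le},\qquad 
w_{le}=(-1)^{l-e}\,\eta_l\,\xi_j\xi_l^{-1}\kappa_e\,z^{1-\chi_{je}}\,y .$$

Suppose that $(l,e)$ precedes $(l',e')$ lexicographically. Then $l'>e$ and $l\le e'$, and (2.2) gives
$$w_{le}\,w_{l'e'}=q^{\,2(\chi_{je}-\chi_{je'})-1}\,w_{l'e'}\,w_{le}.$$
List first the monomials with $e\ge j$ and then those with $e<j$, each group in lexicographic order. In this list, $w'w=qww'$ whenever $w$ precedes $w'$. The $q$-multinomial theorem, which is the addition formula for the $q$-exponential, now gives
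$$\big((q-1)Y_j(u)y\big)^b=\sum_{|c|=b}\frac{(q)_b}{\prod(q)_{c_{le}}}\ \prod w_{le}^{\,c_{le}}, \tag{3.3}$$
with the product taken in this order.

By (2.7), $S^mL(u)$ sends $\eta^b$ to
$$\frac{(-1)^m}{(z)_m}\prod_j\big((q-1)Y_j(u)y\big)^{b_j}\,y^{-m}.$$
Each resulting monomial in the $w_{le}$ shifts $I$ linearly and multiplies by $\pm q^Qz^\lambda$, where $Q$ is quadratic and $0\le\lambda\le m$.

In both cases the residue at $x=\theta_s$ is obtained by deleting the one vanishing factor of the denominator. Finally, $c_d^{-1}$ is a hypergeometric term by (2.10). So $C$ is a hypergeometric sum. This proves Theorem 0.3.1 in case (A), and in case (M) when the $h_{ik}$ vanish.

**3.3. Arbitrary leading coefficients in case (M).** Multiplying $P_0$ by a non-zero constant does not affect the preceding arguments in case (M). Let $\theta_0$ be a new indeterminate, and replace $P_0$ by
$$P_0^+=(1-x/\theta_0)P_0 .$$
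Now $\deg P_i<\deg P_0^+$, so (1.5) holds with $k+1$ sites. We let $\theta_0\to\infty$.

For $s\ge1$, the sequences $a_s$ tend to the original ones. The sequence $a_0$ tends to the solution of
$$b(0)=1,\qquad (1-q^m)\,b(m)+\sum_{i\ge1}q^{-ki}h_{ik}\,b(m-i)=0 .$$
Write $1+\sum q^{-ki}h_{ik}t^i=\prod_{i=1}^n(1-\beta_it)$. Then
$$b(m)=\sum_{e_1+\dots+e_n=m}\ \prod_i\frac{\beta_i^{e_i}}{(q)_{e_i}} .$$
This is a hypergeometric sum which does not involve the free parameters.

In (2.10), the numerator and the denominator both grow as $\theta_0^{kn}$. So $c_d$ has a finite non-zero limit. In each term of 3.2, the remaining factors which depend on $\theta_0$ are of three kinds:

- $z^\lambda/(z)_m$, with $0\le\lambda\le m$ and $z\to0$ or $z\to\infty$;
- $x^e/P_0^+(x^{[m]})$, with $e\le k$ and $x=\theta_s^{[j]}$;
- $\theta_s\,(dP_0^+/dx)(\theta_s)/P_0^+(\theta_s^{[m]})$, which comes from the residue.

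Each of them has a finite limit. The limit is either zero or a hypergeometric term, according to a linear condition on the indices.

We may therefore pass to the limit term by term. Absorbing the factors $b(j_{0\alpha})$ into $C$, we obtain Theorem 0.3.1(a). The same limit for an arbitrary homogeneous $\Phi$ shows that the products in (b) span. The count in 3.1 then completes the proof of Theorem 0.3.1.

**3.4. Remarks.** (i) The simplest example checks the conventions. Take case (A) with the operator $\vartheta+ht$, so that $a(m)=(-h)^m/m!$. Then $h$ acts on $V_d$ as $\xi_1\,\partial/\partial\xi_0$. We have $\ell(h^d)=d!$ and $c_d=(-1)^d/(d+1)$. Formula (0.4) becomes
$$a(m)\,a(m')=\binom{m+m'}{m}a(m+m').$$

(ii) Exponents may be allowed to coincide, provided that $\theta_s^{[m]}\ne\theta_{s'}$ for $m\ne0$. For fixed $\alpha$, the rows of $B$ are the values at $x=\theta_s$ of one rational function of $x$, which is regular at these points. Dividing $\Theta$ and $c_d$ by $\prod(\theta_{s'}-\theta_s)^n$ replaces the values by divided differences. So (1.5) persists in the limit. The $a_s(j)$ are then replaced by the Taylor coefficients of $P_0G_j$ at the roots of $P_0$, which describe the logarithmic solutions.

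## §4. Abel's theorem for local systems

**4.1. The case of the sphere.** Let $\Sigma\subset\mathbf P^1(\mathbf C)$ be a finite set containing $0$ and $\infty$.

**4.1.1. Proposition.** *Let $\mathcal W$ be an irreducible complex local system on $\mathbf P^1\setminus\Sigma$ whose monodromy at $0$ has distinct eigenvalues. Let $\Gamma\subset\mathbf C^*$ be the group generated by these eigenvalues. Then the assertion of Theorem 0.4.1 holds for $\mathcal W$, with*
$$R^p\pi_!\,\big(\mathcal E\otimes\varphi_1^*\mathcal W\otimes\dots\otimes\varphi_N^*\mathcal W\big)$$
*in place of the local system written there. Here $\mathcal E$ is a local system of rank one on $Y$ with monodromy in $\Gamma$.*

**Proof.** By the Riemann–Hilbert correspondence and the cyclic vector lemma [De], after enlarging $\Sigma$ we may realize $\mathcal W$ as the sheaf of solutions of an equation (0.1) of type (A). The eigenvalues at zero are the $e^{2\pi i\theta_s}$, so (0.2) holds. Put $N=nk$.

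The series $f_s$ converge near zero. Since $\mathcal W$ is irreducible, the branches of $t^{\theta_s}f_s$ span it. The branches of $\prod_{i=1}^rt_i^{\theta_1}f_1(t_i)$ therefore span the irreducible local system $\mathcal W^{\boxtimes r}$.

We first turn (0.4) into an integral. By 3.2, each term of $C$ is the product of a polynomial in the indices, powers of constants, and factors
$$\binom{\lambda+\mu}{\lambda},\qquad \frac{\mu!}{(\gamma+\lambda)_{\mu+1}} .$$
Here $\lambda,\mu\ge0$ are affine forms in the indices, and $\gamma$ is either $1$ or $\theta_s-\theta_{s'}$ with $s\ne s'$. The case $\mu=0$ accounts for the factors of $1/P_0$.

Consider the generating functions $\sum(\cdot)\,v^\lambda w^\mu$ of these two factors. The first is $1/(1-v-w)$. By the beta integral and continuation in $\gamma$, the second is
$$\frac{v\,\phi_\gamma(v)-\tilde w\,\phi_\gamma(\tilde w)}{(1-w)(v-\tilde w)},\qquad 
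\tilde w=\frac w{w-1},\qquad \phi_\gamma(v)=\sum_{\lambda\ge0}\frac{v^\lambda}{\gamma+\lambda}.$$
We have $(v\,d/dv+\gamma)\phi_\gamma=1/(1-v)$. So $\phi_\gamma$ is a section of an extension of two local systems of rank one with monodromy in $\Gamma$.

Write each such factor, and each $a_s(j_{s\alpha})$, as a Cauchy integral of its generating function over small circles. Choose $|v|$ much smaller than $|w|$ in each pair. What remains under the integral sign is a sum of a polynomial times a monomial over the integer points of a rational polyhedron. All indices are $O(1+\sum m_i)$. Hence this sum converges for sufficiently small $t_i$, and it is a rational function.

Thus $\prod t_i^{\theta_1}f_1(t_i)$ is a finite sum of integrals over compact tori. Each integrand is the product of a rational function, the powers $t_i^{\theta_1}$, some functions $\phi_\gamma$, and exactly $N$ factors $f_s(z_{s\alpha})$.

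Fix one of these integrals, and let $p$ be its dimension. Let $Y$ be the complement of the singular hypersurfaces of its factors in the space of all variables. Let $\pi$ be the projection to $(t_1,\dots,t_r)$, and let the $\varphi_\nu$ be the coordinates $z_{s\alpha}$. Near the torus, the integrand is the image of a flat section under a map of sheaves
$$\mathcal G=\mathcal E'\otimes\bigotimes_\nu\varphi_\nu^*\mathcal W\longrightarrow\mathcal O_Y .$$
Here $\mathcal E'$ is a successive extension of local systems of rank one with monodromy in $\Gamma$.

Over a dense Zariski open set $U$, the map $\pi$ is topologically locally trivial [Ve]. By Poincaré duality, the stalk of $R^p\pi_!\mathcal G$ at $t\in U$ is $H_p(Y_t,\mathcal G)$. Integration therefore defines a map of sheaves $R^p\pi_!\mathcal G\to\mathcal O_U$ whose image contains our integral.

It follows that $\mathcal W^{\boxtimes r}|_U$ is a subquotient of a finite direct sum of such local systems. Being irreducible, it is a subquotient of one of them. By the long exact sequences, we may replace $\mathcal E'$ by one of its constituents $\mathcal E$ of rank one.

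**4.2. Proof of Theorem 0.4.1.** The idea is to deform $\mathcal V$ so that Proposition 4.1.1 applies, and then to specialize. The twist $\mathcal E$ disappears in the specialization.

*Deformation.* Since $\pi_1(X)$ is finitely generated, we may assume that the coefficient field $\mathbf F$ is countable. Let $\mathcal O$ be $\mathbf F[[\epsilon]]$ in characteristic zero, and the ring of Witt vectors of $\mathbf F$ otherwise. Let $\mathfrak m$ be its maximal ideal. Choose an embedding of $\mathcal O$ in $\mathbf C$.

After shrinking $X$, choose a finite étale map $\psi:X\to\mathbf P^1\setminus\Sigma_0$, where $\infty\in\Sigma_0$ and $0\notin\Sigma_0$. Put $X'=X\setminus\psi^{-1}(0)$. The group $\pi_1(X')$ is free, and it has a basis containing loops around all the points of $\psi^{-1}(0)$.

Hence $\mathcal V|_{X'}$ lifts to a local system $\tilde{\mathcal V}$ of free $\mathcal O$-modules on which these loops act by diagonal matrices. We can choose the diagonal entries of all these matrices to be pairwise distinct elements of $1+\mathfrak m$. By Burnside's theorem, $\tilde{\mathcal V}_{\mathbf C}$ is irreducible, because its reduction is.

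*Application of 4.1.1.* The complex local system $\psi_*\tilde{\mathcal V}_{\mathbf C}$ is semisimple, and its monodromy at $0$ has distinct eigenvalues. Choose an irreducible summand $\mathcal W$ such that $\tilde{\mathcal V}_{\mathbf C}$ is a quotient of $\psi^*\mathcal W$. Apply Proposition 4.1.1 to $\mathcal W$. The number $N$ does not depend on $r$.

Since $\mathcal W$ is a direct summand, we may replace it by $\psi_*\tilde{\mathcal V}_{\mathbf C}$ inside $R^p\pi_!$. Now replace $Y$ by its fibre product with $X'^N$ over $(\mathbf P^1)^N$, and change the base along $\psi^r$. We find that $\tilde{\mathcal V}_{\mathbf C}^{\boxtimes r}$, restricted to a dense open set $U\subset X^r$, is a subquotient of $\mathcal H\otimes\mathbf C$, where
$$\mathcal H=R^p\pi_!\,\big(\mathcal E\otimes\varphi_1^*\tilde{\mathcal V}\otimes\dots\otimes\varphi_N^*\tilde{\mathcal V}\big).$$
The monodromy of $\mathcal E$ lies in $1+\mathfrak m$. So $\mathcal E$ is defined over $\mathcal O$, and its reduction is trivial.

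*Specialization.* Shrink $U$ so that $\pi$ is topologically locally trivial. Then $\mathcal H$ is a local system of finitely generated $\mathcal O$-modules. The absolutely irreducible system $\tilde{\mathcal V}^{\boxtimes r}$ is already a constituent of $\mathcal H$ over the fraction field of $\mathcal O$. By the Brauer–Nesbitt theorem, its irreducible reduction $\mathcal V^{\boxtimes r}$ is a constituent of $\mathcal H/\mathfrak m\mathcal H$.

Finally, the long exact sequence for multiplication by a generator of $\mathfrak m$ embeds $\mathcal H/\mathfrak m\mathcal H$ in $R^p\pi_!(\varphi_1^*\mathcal V\otimes\dots\otimes\varphi_N^*\mathcal V)$. This proves the theorem.
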